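\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\title{The strength of Euclidean designs on orbits of the hyperoctahedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\cal X}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\maketitle

\begin{abstract}
The orbits of the vectors $(1,\dots,1,0,\dots,0)\in\R^n$ under the hyperoctahedral group are called generalized hyperoctahedra. Bajnok proved that a Euclidean design on a union of these has strength at most 7, and determined when 7 is reached with at most three orbits. We complete this classification for any number of orbits and any radii.

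We then find the exact analogue of the bound 7, in every dimension, for two larger families of orbits. For the generalized corner vectors $(a,b,\dots,b,0,\dots,0)$, Tanino, Tamaru, Hirao, and Sawa proved the upper bound 15 when $n\ge4$. We show that the maximum strength is 13 for $n=4$, 11 for $5\le n\le27$, 9 for $28\le n\le52$, and 7 for $n\ge53$. For the vectors $(a,\dots,a,b,\dots,b,0,\dots,0)$, we show that the maximum strength is exactly 15 for every $n\ge4$.
\end{abstract}

\section{Introduction}

We begin with the definitions and some background. Throughout, $n\ge3$ and all weights are positive. Given a finite set $\X\subset\R^n\setminus\{{\bf 0}\}$ with a weight function $w$, let $R$ be the set of norms of its points, and let $W_r$ be the total weight of the points of norm $r$. We write $\overline f_r$ for the average of a polynomial $f$ over the sphere of radius $r$ about the origin.

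\begin{defin}[Neumaier--Seidel, \cite{NS88}]\label{DEF}
The pair $(\X,w)$ is a \textup{\textbf{Euclidean $t$-design}} if
$$\sum_{r\in R}W_r\overline f_r=\sum_{\x\in\X}w(\x)f(\x)$$
for all polynomials $f$ of degree at most $t$. Its \textup{\textbf{strength}} is the largest such $t$.
\end{defin}

The \emph{hyperoctahedral group} $H$ consists of the permutations and sign changes of the coordinates. A weighted set is \emph{fully symmetric} if the set and its weights are $H$-invariant. The $H$-orbit ${\cal I}^n_k$ of the \emph{corner vector} ${\bf e}_1+\cdots+{\bf e}_k$ is a \emph{generalized hyperoctahedron}. For $J=\{k_1<\cdots<k_j\}\subseteq\{1,\dots,n\}$ and radii $r_k>0$, put
$$\X(J)=\bigcup_{k\in J}\frac{r_k}{\sqrt k}\,{\cal I}^n_k,\qquad h=\frac{n+2}{3}.$$

Bajnok \cite{Baj} proved that designs on $\X(J)$ have strength at most 7, and that $\X(J)$ supports a 5-design exactly when $J=\{h\}$ or $k_1<h<k_j$. His main theorem decides when it supports a 7-design, provided that $j\le3$. The answer uses the function
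$$G(a,b)=15ab-3(n+4)(a+b)+(n+2)(n+4).$$
Bounds of the same kind for other reflection groups are due to Nozaki and Sawa \cite{NS12,NS13}. Our first result removes the restriction on $j$.

\begin{defin}
The set $J$ is \textup{\textbf{admissible}} if either $j=2$ and $G(k_1,k_2)=0$, or $j\ge3$, $G(k_1,k_j)<0$, and $G(k_i,k_{i+1})>0$ for $1\le i<j$.

A triple $a<b<c$ in $J$ is \textup{\textbf{feasible}} if $G(a,b)\ge0$, $G(b,c)\ge0$, and $G(a,c)\le0$. With $\varphi_k=k(n+2-3k)/r_k^2$, we set
$$Q(a,b,c)=(c-b)G(b,c)\varphi_a-(c-a)G(a,c)\varphi_b+(b-a)G(a,b)\varphi_c.$$
\end{defin}

\begin{thm}\label{CLASS}
Let $J\subseteq\{1,\dots,n\}$ be nonempty.
\begin{enumerate}
\item For given radii, $\X(J)$ is a Euclidean $7$-design for some weight function if and only if $J$ is admissible and one of the following holds:
\begin{enumerate}
\item $j=2$ and $r_{k_1}=r_{k_2}$;
\item $j\ge3$ and $Q$ vanishes on all feasible triples;
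\item $j\ge3$ and $Q$ takes both signs on feasible triples.
\end{enumerate}
\item There are radii with $|R|=p$ and weights for which $\X(J)$ is a Euclidean $7$-design if and only if $J$ is admissible and one of the following holds:
\begin{enumerate}
\item $p=1$;
\item $p=2$ and $k_2\le h\le k_{j-1}$;
\item $3\le p\le j$ and $(j,k_2)\ne(3,h)$.
\end{enumerate}
\end{enumerate}
\end{thm}

For $j\le3$ this is the criterion of \cite{Baj}, where the best strength obtainable from $j$ orbits on $p$ spheres was found to depend on the arithmetic of $n$. That dependence ends at $j=4$.

\begin{cor}\label{TAU}
If $4\le j\le n$ and $1\le p\le j$, then some union of $j$ generalized hyperoctahedra on exactly $p$ spheres supports a Euclidean $7$-design.
\end{cor}

We prove Theorem \ref{CLASS} and Corollary \ref{TAU} in Section 3.

To get past strength 7 one needs other orbits. We consider the next two families.

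\begin{defin}
Let $\cA^n$ be the set of nonzero vectors in $\R^n$ that are $H$-equivalent to some $(a,b,\dots,b,0,\dots,0)$; these are the \textup{\textbf{generalized corner vectors}}. Let $\cB^n\supseteq\cA^n$ be the set of nonzero vectors whose nonzero coordinates have at most two different absolute values; these are the \textup{\textbf{two-valued vectors}}.

We write $\tau_\cA(n)$ and $\tau_\cB(n)$ for the maximum strength of a Euclidean design contained in $\cA^n$ and in $\cB^n$, respectively.
\end{defin}

The corner vectors span the edges of a Weyl chamber of $H$, and $\cB^n$ is the union of the images of its two-dimensional faces, without the origin. Yamamoto, Hirao, and Sawa \cite{YHS} used such points to construct Euclidean 9-designs.

In dimension 3 the two families coincide. There the strength is at most 17 by Heo and Xu \cite{HX}, and a formula of Lebedev \cite{Leb} attains this value. In higher dimensions, Sawa and Xu \cite{SX} added one orbit from $\cA^n$ to the generalized hyperoctahedra. They constructed 9- and 11-designs in a range of dimensions and showed that 11 is the limit of that method. For any number of orbits, the best result known to us is the theorem of Tanino, Tamaru, Hirao, and Sawa \cite{TTHS} that $\tau_\cA(n)\le15$ for $n\ge4$; their examples have strength up to 13.

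We show that 15 is the exact answer for the larger family, and we determine $\tau_\cA(n)$ for all $n$.

\begin{thm}\label{TWO}
We have $\tau_\cB(3)=17$, and $\tau_\cB(n)=15$ for every $n\ge4$.
\end{thm}

\begin{thm}\label{CORNER}
The values of $\tau_\cA(n)$ are as follows.
$$\begin{array}{||c||c|c|c|c|c||}
\hline\hline
n&3&4&5\le n\le27&28\le n\le52&n\ge53\\ \hline
\tau_\cA(n)&17&13&11&9&7\\ \hline\hline
\end{array}$$
\end{thm}

Thus generalized corner vectors improve on Bajnok's bound precisely when $n\le52$. In both theorems the upper bounds assume no symmetry, and the maximum is attained by a fully symmetric design on a single sphere.

We prove Theorem \ref{TWO} in Section 4 and Theorem \ref{CORNER} in Section 5. Each upper bound comes from a polynomial that is nonnegative on the permitted points but has negative mean on the sphere, in the spirit of the exclusion of 9-designs in \cite{Baj}. Apart from Lebedev's formula, the proofs are self-contained.

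\section{Moments over $\R^n$}

In this section we replace Definition \ref{DEF} by conditions on monomials. These reductions are standard; see \cite{LV,SX}.

For $\x\in\R^n$ let $\y=(x_1^2,\dots,x_n^2)$. For a multi-index or partition $\alpha$, put
$$g_\alpha=\prod_i(2\alpha_i-1)!!,\qquad (-1)!!=1.$$
This is the mean of $\y^\alpha$ when $\x$ is a standard Gaussian vector. For $\alpha_i=1,\dots,7$ the factors are $1$, $3$, $15$, $105$, $945$, $10395$, $135135$. We write $(s)_i=s(s-1)\cdots(s-i+1)$.

We say that $(\X,w)$ satisfies $(\mathrm M_d)$ if, for some $c>0$,
$$\sum_{\x\in\X}w(\x)\,\y^\alpha=c\,g_\alpha\qquad\mbox{whenever }|\alpha|=d.$$

\begin{lem}\label{MOM}
Every Euclidean $2d$-design satisfies $(\mathrm M_d)$. A fully symmetric weighted set is a Euclidean $(2d+1)$-design if and only if it satisfies $(\mathrm M_1),\dots,(\mathrm M_d)$.
\end{lem}

\emph{Proof.} On homogeneous polynomials of degree $2e$, the left side of Definition \ref{DEF} is a positive multiple of the Gaussian mean. This proves the necessity of $(\mathrm M_e)$.

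For a fully symmetric set, both sides vanish on every monomial with an odd exponent. If $(\mathrm M_e)$ holds, then in degree $2e$ both sides are multiples of the Gaussian mean. They agree on $\|\x\|^{2e}$, so they are equal. \qed

\begin{lem}\label{RED}
Let $\cC$ be $\cA$ or $\cB$, and let $d\ge1$. The following are equivalent:
\begin{enumerate}
\item $\cC^n$ contains a Euclidean $2d$-design;
\item $\cC^n$ contains a weighted set satisfying $(\mathrm M_d)$;
\item $\cC^n$ contains a fully symmetric Euclidean $(2d+1)$-design on the unit sphere.
\end{enumerate}
Moreover, $\tau_\cC(n+1)\le\tau_\cC(n)$.
\end{lem}

\emph{Proof.} Only the implication from 2 to 3 needs an argument. Replace each $\x$ by $\x/\|\x\|$, multiply its weight by $\|\x\|^{2d}$, and average over $H$. These steps preserve $(\mathrm M_d)$. On the unit sphere we may multiply $\y^\alpha$ by a power of $y_1+\cdots+y_n$, so $(\mathrm M_d)$ implies $(\mathrm M_e)$ for $e<d$. Now apply Lemma \ref{MOM}.

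For the last claim, delete the last coordinate, discard zero vectors, and merge equal points. This takes $\cC^{n+1}$ into $\cC^n$ and preserves $(\mathrm M_d)$. \qed

\section{Designs supported by generalized hyperoctahedra}

Here we prove Theorem \ref{CLASS}. Averaging a weight function over $H$ preserves the design property, so we may assume that it is constant on orbits.

Let $\omega_k$ be the total weight of the orbit with index $k$, and let $v=(v_k)_{k\in J}$ be the probability vector proportional to $\omega_kr_k^6/k^2$. If $\lambda$ is a partition of $e$ into $\ell$ parts, then the mean of $\y^\lambda$ on that orbit is $(r_k^2/k)^e(k)_\ell/(n)_\ell$. Condition $(\mathrm M_1)$ is automatic, and $(\mathrm M_3)$ reads
$$\sum_k v_k\frac{k-1}{n-1}=\frac15,\qquad \sum_k v_k\frac{(k-1)(k-2)}{(n-1)(n-2)}=\frac1{15}.$$
Equivalently,
\begin{equation}\label{VM}
\sum_k v_k=1,\qquad\sum_k v_kk=\frac{n+4}5,\qquad\sum_k v_kk^2=\frac{(n+2)(n+4)}{15}.
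\end{equation}
Condition $(\mathrm M_2)$ reads
\begin{equation}\label{VR}
\sum_k\frac{z_k}{r_k^2}=0,\qquad\mbox{where } z_k=v_k\,k(n+2-3k).
\end{equation}
So a 7-design exists exactly when (\ref{VM}) and (\ref{VR}) have a solution with all $v_k>0$.

Let $\cP$ be the polytope of nonnegative solutions of (\ref{VM}). Every $v\in\cP$ satisfies
\begin{equation}\label{VG}
\sum_k v_k(k-a)(k-b)=\frac{G(a,b)}{15}\quad\mbox{for all }a,b,\qquad\mbox{and}\qquad\sum_k z_k=0.
\end{equation}

\begin{lem}\label{POLY}
The polytope $\cP$ contains a strictly positive vector if and only if $J$ is admissible. In that case $k_1<h<k_j$, and every superset of $J$ is admissible if $j\ge3$.
\end{lem}

\emph{Proof.} We must write the point $U=\left(\frac{n+4}5,\frac{(n+2)(n+4)}{15}\right)$ as a strictly positive convex combination of the points $(k,k^2)$, $k\in J$. The second coordinate of $U$ exceeds the square of the first by $2(n-1)(n+4)/75$, so $U$ lies above the parabola. This rules out $j=1$. For $j=2$ it shows that we need $U$ only to be on the line through the two points, which means $G(k_1,k_2)=0$.

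For $j\ge3$ the points are the vertices of a convex polygon, and $U$ must lie in its interior. The edges join consecutive points, and the first point to the last. The corresponding strict inequalities are $G(k_i,k_{i+1})>0$ and $G(k_1,k_j)<0$. Enlarging $J$ enlarges the polygon. Finally, $\sum z_k=0$ with $j\ge2$ and all $v_k>0$ forces $k_1<h<k_j$. \qed

\emph{Proof of Theorem \ref{CLASS}, 1.} By Lemma \ref{POLY} we may assume that $J$ is admissible. If $j=2$, then $z_{k_1}=-z_{k_2}\ne0$, and (\ref{VR}) says that the radii are equal.

Let $j\ge3$. By (\ref{VG}), the unique solution of (\ref{VM}) supported on a triple $a<b<c$ is
\begin{equation}\label{VT}
v_a=\frac{G(b,c)}{15(b-a)(c-a)},\quad v_b=\frac{-G(a,c)}{15(b-a)(c-b)},\quad v_c=\frac{G(a,b)}{15(c-a)(c-b)}.
\end{equation}
It belongs to $\cP$ exactly when the triple is feasible. Since (\ref{VM}) has three equations, every vertex of $\cP$ is of this form. At the point (\ref{VT}), the sum in (\ref{VR}) is a positive multiple of $Q(a,b,c)$.

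The strictly positive vectors of $\cP$ form its relative interior. A linear function has a zero there if and only if it vanishes on $\cP$ or takes both signs on $\cP$. These are cases (b) and (c). \qed

\emph{Proof of Theorem \ref{CLASS}, 2.} Again let $J$ be admissible. Fix a strictly positive $v\in\cP$ and a partition of $J$ into $p$ blocks, each to receive its own radius. Let $Z_1,\dots,Z_p$ be the sums of the $z_k$ over the blocks, so that $\sum Z_i=0$. We need distinct positive numbers $\rho_i$, the inverse squares of the radii, with $\sum Z_i\rho_i=0$.

This is impossible if exactly two $Z_i$ are nonzero, and it is trivial if all are zero. If at least three are nonzero, then the hyperplane $\sum Z_i\rho_i=0$ passes through $(1,\dots,1)$ and differs from each hyperplane $\rho_i=\rho_l$, so suitable $\rho_i$ exist. In particular, $p=1$ is always possible.

Let $3\le p\le j$. If $j=3$ and $k_2=h$, then exactly two $Z_i$ are nonzero. Otherwise $J\setminus\{h\}$ has at least three elements. Split it into three blocks, each lying on one side of $h$, and add $h$ to one of them if $h\in J$. Any refinement into $p$ blocks has at least three nonzero sums.

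Let $p=2$, so that we need $Z_1=Z_2=0$. Each block must then contain an element at most $h$ and an element at least $h$, whence $k_2\le h\le k_{j-1}$. Conversely, assume these inequalities. If $h\in J$, take $\{h\}$ as one block. If $h\notin J$, take $\{k_1,k_j\}$ as one block. It suffices to show that $Z=z_{k_1}+z_{k_j}$ takes both signs on $\cP$.

Choose $2\le i\le j-1$ with $G(k_1,k_i)>0\ge G(k_1,k_{i+1})$. The triple $(k_1,k_i,k_{i+1})$ is feasible. At its point (\ref{VT}) we have $Z=z_{k_1}>0$ if $i+1<j$, and $Z=-z_{k_{j-1}}>0$ if $i+1=j$. Likewise, choose $1\le l\le j-2$ with $G(k_l,k_j)\le0<G(k_{l+1},k_j)$. At the feasible triple $(k_l,k_{l+1},k_j)$ we have $Z=z_{k_j}<0$ if $l>1$, and $Z=-z_{k_2}<0$ if $l=1$. \qed

\emph{Proof of Corollary \ref{TAU}.} Let $n\ge4$ and $k=\lfloor h\rfloor$, so that $1<k<n-1$. Then
$$G(1,k)=(n-1)(n+4-3k)>0,\qquad G(k,n)=2(n-1)(6k-n-4)>0,$$
and $G(1,n)=-2(n-1)(n-2)<0$. Hence $\{1,k,n\}$ is admissible. Any $J\supseteq\{1,k,n-1,n\}$ is therefore admissible and has $k_2\le h\le k_{j-1}$. Apply Theorem \ref{CLASS}, 2. \qed

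\emph{Remark.} For $n=4$ the set $\{1,2,3,4\}$ is admissible, so it gives strength 7 on one sphere. The corresponding entry 5 in the last table of the arXiv version of \cite{Baj} should be 7.

\section{Designs supported by two-valued vectors}

In this section we prove Theorem \ref{TWO}. First we recall the known case $n=3$, where $\cA^3=\cB^3$. The nonnegative polynomial $y_1y_2y_3\prod_{i<l}(y_i-y_l)^2$ has degree 18 in $\x$ and vanishes on $\cB^3$, so there is no 18-design. Lebedev's 110-point formula \cite{Leb} has degree 17 on the sphere and positive weights, and its nodes are the orbits of points of the forms $(a,b,b)$ and $(a,b,0)$. Thus $\tau_\cA(3)=\tau_\cB(3)=17$.

\begin{prop}\label{UP15}
For $n\ge4$, the set $\cB^n$ contains no Euclidean $16$-design.
\end{prop}

\emph{Proof.} By Lemma \ref{RED} we may take $n=4$. Let $m_\lambda$ be the sum of the distinct monomials in $y_1,\dots,y_4$ with exponent pattern $\lambda$, and put
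\begin{align*}
P={}&m_{62}-6m_{53}+11m_{44}\\
&-m_{611}-5m_{431}+36m_{422}-26m_{332}\\
&+18m_{5111}-37m_{4211}+132m_{3311}-64m_{3221}+354m_{2222}.
\end{align*}
Substitution gives
\begin{align*}
P(A,1,0,0)&=A^2(A^2-3A+1)^2,& P(A,1,1,0)&=(A-1)^2(A^2-5A+1)^2,\\
P(A,1,1,1)&=0,& P(A,A,1,1)&=(A-1)^4(A^2-10A+1)^2.
\end{align*}
Up to scaling and permutation, these four shapes include $\y$ for every $\x\in\cB^4$. Hence $P\ge0$ on $\cB^4$.

The Gaussian mean of $m_\lambda$ is $g_\lambda$ times its number of terms. The three lines of $P$ therefore have means $81270$, $-116100$, and $31374$. Their sum is $-3456<0$, so $(\mathrm M_8)$ cannot hold. \qed

\begin{prop}\label{LOW15}
For every $n$, the set $\cB^n$ contains a Euclidean $15$-design.
\end{prop}

\emph{Proof.} We mix two product rules. Their one-dimensional factors come from the classical family of quadratures based on quasi-orthogonal polynomials.

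For $\beta>0$, the polynomial $y^2-(\beta+6)y+3(\beta+1)$ is positive at 0 and equals $-6$ at 3. It thus has two positive roots, one on each side of 3. Let $\eta_\beta$ be the probability measure on these roots with mean 3. Then
$$\int y^{-1}\,d\eta_\beta=\frac{\beta+3}{3\beta+3}<1,$$
so adding an atom at 0 to $y^{-1}\eta_\beta$ gives a probability measure $\nu_\beta$.

The moments $\mu_k$ of $\nu_\beta$ satisfy $\mu_0=\mu_1=1$, $\mu_2=3$, and
$$\mu_{k+2}=(\beta+6)\mu_{k+1}-3(\beta+1)\mu_k\qquad(k\ge1).$$
Therefore
\begin{align*}
\mu_3&=15,\qquad \mu_4=6\beta+81,\qquad \mu_5=6\beta^2+72\beta+441,\\
\mu_6&=6\beta^3+90\beta^2+612\beta+2403,\\
\mu_7&=6\beta^4+108\beta^3+918\beta^2+4536\beta+13095.
\end{align*}

Now choose $\beta$ at random from the two positive numbers $6\pm2\sqrt6$, with probabilities that give it mean 4. Since $\beta^2=12\beta-12$, the means of $\beta^2,\beta^3,\beta^4$ are $36$, $384$, $4176$. The means of $\mu_4,\mu_5,\mu_6,\mu_7$ are then
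$$105,\qquad945,\qquad10395,\qquad135135-4320.$$

Given $\beta$, choose $y_1,\dots,y_n$ independently from $\nu_\beta$, and let $x_i=\sqrt{y_i}$. The law of $\x$ is a finite weighted subset of $\cB^n\cup\{{\bf 0}\}$. If $|\alpha|=7$, then at most one $\alpha_i$ exceeds 3, so at most one factor of $\prod\mu_{\alpha_i}$ depends on $\beta$. Consequently $\y^\alpha$ has mean $g_\alpha$, except that each $y_i^7$ falls short by 4320.

Discard the origin and add weight 4320 at each ${\bf e}_i$. The result satisfies $(\mathrm M_7)$, and Lemma \ref{RED} applies. \qed

Theorem \ref{TWO} now follows.

\emph{Remark.} If $m<n$ different nonzero absolute values are allowed, then $\prod_{i\le m+1}y_i\prod_{i<l\le m+1}(y_i-y_l)^2$ bounds the strength by $2(m+1)^2-1$. This is exact for $m=1$, while for $m=2$ it is exact only when $n=3$. We have not determined the maximum for $m\ge3$.

\section{Designs supported by generalized corner vectors}

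In this section we prove Theorem \ref{CORNER}. Up to scaling, an orbit in $\cA^n$ is described by a pair $(A,s)$ with $A>0$ and $0\le s\le n-1$. Here $\y$ is a permutation of $(A,1,\dots,1,0,\dots,0)$, with $s$ ones after the first entry. For a partition $\lambda$ with $\ell$ parts, put
$$M_\lambda(A,s)=(s)_{\ell-1}\left(A^{\lambda_1}+\cdots+A^{\lambda_\ell}+s-\ell+1\right),\qquad\gamma_\lambda=(n-1)_{\ell-1}\,g_\lambda.$$
Both vanish if $\ell>n$. For $\ell\le n$, counting the placements of the $\ell$ variables shows that the mean of $\y^\lambda$ on the orbit is $M_\lambda(A,s)/(n)_\ell$; compare \cite[Lemma 3.2]{SX}.

Give the orbit $(A_i,s_i)$ total weight $nw_i$. By Lemma \ref{RED}, we have $\tau_\cA(n)\ge2d+1$ if and only if there are finitely many orbits and positive numbers $w_i$ and $c$ with
\begin{equation}\label{SYS}
\sum_i w_iM_\lambda(A_i,s_i)=c\,\gamma_\lambda\qquad\mbox{for all partitions $\lambda$ of $d$.}
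\end{equation}
If there are none, then $\tau_\cA(n)\le2d-1$.

\begin{prop}\label{NO}
The system \textup{(\ref{SYS})} has no such solution for $(n,d)=(4,7)$, $(5,6)$, $(28,5)$, or $(53,4)$.
\end{prop}

\emph{Proof.} In each case we give a combination $F=\sum c_\lambda M_\lambda$ that is nonnegative for $A>0$ and $s=0,\dots,n-1$, while $\Phi=\sum c_\lambda\gamma_\lambda$ is negative. This contradicts (\ref{SYS}). All the identities below follow by expansion.

\medskip\noindent\textbf{The case $(4,7)$.} Let
$$F=2M_{43}-2M_{421}-26M_{331}+51M_{322}+65M_{4111}-592M_{3211}+647M_{2221}.$$
Then $\Phi=9450+2430-14076=-2196$. For $s=0,1,2,3$, the values of $F$ are
$$0,\qquad2(A^4+A^3),\qquad2A^3+2(100A^2-28A+2),\qquad6(8A^2-37A+5)^2.$$
These are nonnegative, since $28^2<800$.

\medskip\noindent\textbf{The case $(5,6)$.} Let
$$F=M_6-14M_{51}+35M_{42}+50M_{33}+120M_{411}-770M_{321}+650M_{222}+30M_{2211}.$$
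Then $\Phi=10395+36180-54000+6480=-945$. We have $F(A,0)=A^6$ and
\begin{align*}
F(A,1)={}&(A^3-7A^2-7A+1)^2,\\
F(A,2)={}&\left(A^3-14A^2+\tfrac{136}3A-12\right)^2+\tfrac{70}9A^2(3A^2-6A+5),\\
F(A,3)={}&(A^3-21A^2+63A-20)^2+(16A^2-51A+3)^2\\
&+A^2(2A^2-2A+1)+(38A^2-36A+20),\\
F(A,4)={}&(A^3-28A^2+90A-30)^2+A^2(616A^2-3740A+5960)+424A+676.
\end{align*}
The four unsquared quadratics in parentheses have negative discriminants.

\medskip\noindent\textbf{The case $(28,5)$.} Let
$$F=10000(M_{41}-M_{32})-4800M_{311}+5744M_{221}-309M_{2111}+34M_{11111}.$$
Then $\Phi=16200000-14253408-16268850+14320800=-1458$. We have $F(A,0)=0$ and
\begin{align*}
F(A,1)&=10000A(A-1)^2(A+1),\\
F(A,2)&=2A(A-1)^2(10000A+5200)+1888(2A^2+A).
\end{align*}
For the remaining values put $u=s-1$, so that $2\le u\le26$. Then
$$F/s=\left(100A^2-(24u+50)A-(5u^2-53u+82)\right)^2+q_2A^2+q_1A+q_0,$$
where
\begin{align*}
q_2&=115u^2-1203u+3900,\\
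q_1&=-70u^3+607u^2-1225u+1800,\\
q_0&=9u^4+17u^3-1384u^2+6926u-6724.
\end{align*}
The polynomial $q_2$ has negative discriminant, so it is always positive. For $u=2,\dots,6$, the pairs $(q_1,q_0)$ are
$$(1218,1872),\quad(1698,2786),\quad(2132,2228),\quad(2100,1056),\quad(1182,344),$$
and all entries are positive. For $u=7+z$ with $0\le z\le19$, we have
\begin{align*}
4q_0q_2-q_1^2={}&5072428+6643500z+z^2(851519-416206z+55627z^2)\\
&+z^5(17572-760z).
\end{align*}
The quadratic in parentheses has negative discriminant, and $760\cdot19<17572$. Hence $4q_0q_2>q_1^2$, and $F\ge0$.

\medskip\noindent\textbf{The case $(53,4)$.} Let
$$F=40000M_4-11600M_{31}+9790M_{22}-350M_{211}+23M_{1111}.$$
Then $\Phi=4200000-4466280-2784600+3049800=-1080$. For any number $\theta$,
$$F=(200A^2-29sA-s\theta)^2+s\,(q_2A^2+q_1A+q_0),$$
where
\begin{align*}
q_2&=19930-1191s+400\theta,\\
q_1&=92s^2-976s-10716-58s\theta,\\
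q_0&=23s^3-488s^2-507s+40972-s\theta^2.
\end{align*}
For $s=13-z$ with $0\le z\le13$, take $\theta=2-s$. Then $q_2A^2+q_1A+q_0$ equals
$$(47+1591z)(A-1)^2+(532+374z+150z^2)A+820+350z+z^2(374-22z),$$
which is positive.

For $s=14+z$ with $0\le z\le38$, take $\theta=3.6s-58$; all decimals here are exact. Then
\begin{align*}
q_2&=216+249z,\qquad q_1=-2(88.4+441.2z+58.4z^2),\\
q_0&=529.36+61.32z+351.28z^2+10.04z^3,
\end{align*}
and
$$q_0q_2-q_1^2/4=106527.2+67051.6z+z^2(-113837.4+38105.2z-910.6z^2).$$
The concave quadratic in parentheses equals $24013.8$ at $z=4$ and $19253.8$ at $z=38$, so it is positive between them. For $z=0,1,2,3$, the whole expression equals $106527.2$, $96936$, $75552.8$, and $238227.2$. Since $q_2>0$, we conclude that $F\ge0$. \qed

Next we show that none of these dimensions can be lowered.

\begin{prop}\label{YES}
The system \textup{(\ref{SYS})} has a positive solution for $(n,d)=(4,6)$, $(27,5)$, and $(52,4)$.
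\end{prop}

\emph{Proof.} Write $\langle M\rangle$ for $\sum_iw_iM(A_i,s_i)$. The orbit $(1,0)$ contributes only to $\langle M_d\rangle$, so it can make up any shortfall in that equation.

\medskip\noindent\textbf{The case $(4,6)$.} Let $\xi>0$ satisfy $\xi+1/\xi=13/2$. Take $c=1$ and the following orbits.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{||c||c|c|c|c|c|c|c|c||}
\hline\hline
(A,s)&(4,3)&(1,3)&(\frac14,2)&(7,2)&(1,2)&(\xi,1)&(1,1)&(1,0)\\ \hline
w&\frac16&\frac7{12}&\frac{5632}{27}&\frac5{189}&\frac{13}6&20\xi^{-3}&\frac{292}7&\frac{7899}8\\ \hline\hline
\end{array}$$
The orbit $(\xi,1)$ contributes $10205/2$, $805$, $130$, and $40$ for $\lambda=6$, $51$, $42$, and $33$, and nothing for other $\lambda$. The totals are
$$\begin{array}{||c||c|c|c|c|c|c|c|c|c||}
\hline\hline
\lambda&6&51&42&33&411&321&222&3111&2211\\ \hline
\langle M_\lambda\rangle&10395&2835&945&675&630&270&162&90&54\\ \hline\hline
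\end{array}$$
and these are the numbers $\gamma_\lambda$.

\medskip\noindent\textbf{The case $(27,5)$.} Start with the following orbits.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{||c||c|c|c|c||}
\hline\hline
(A,s)&(\frac14,7)&(4,13)&(5,16)&(6,18)\\ \hline
s(s-1)\,w&8402816&187350&721018&40529\\ \hline\hline
\end{array}$$
With $B=71687036$ we find
$$\langle M_{311}-M_{221}\rangle=B,\quad\langle M_{221}\rangle=\tfrac32B,\quad\langle M_{2111}\rangle=12B,\quad\langle M_{11111}\rangle=92B.$$
These are the four equations of (\ref{SYS}) with $\ell\ge3$, for $c=B/3900$. They are unaffected by adding orbits with $s\le1$.

The other three equations require $\langle M_{41}-M_{32}\rangle=1560c$, $\langle M_{32}\rangle=1170c$, and $\langle M_5\rangle=945c$. So far we have
$$\langle M_{41}-M_{32}\rangle=(1560-\varepsilon)c,\qquad1007c<\langle M_{32}\rangle<1008c,\qquad\langle M_5\rangle<714c,$$
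where $2<\varepsilon<3$. Add the orbit $(2,1)$ with $w=\varepsilon c/6$. This settles the first equation, and it adds $2\varepsilon c$ to $\langle M_{32}\rangle$ and $11\varepsilon c/2$ to $\langle M_5\rangle$.

The shortfall in $\langle M_{32}\rangle$ is now between $156c$ and $159c$. Fill it with the orbit $(1,1)$, which leaves the first equation unchanged and adds the same amount to $\langle M_5\rangle$. Then $\langle M_5\rangle<(714+17+159)c<945c$, and the orbit $(1,0)$ completes the solution.

\medskip\noindent\textbf{The case $(52,4)$.} Take $c=22724/51$ and the following orbits.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{||c||c|c|c|c||}
\hline\hline
(A,s)&(\frac{53}5,51)&(2,15)&(1,13)&(1,14)\\ \hline
w&\frac{125}{51}&\frac{2372}5&\frac{808}{91}&\frac{6004}{105}\\ \hline\hline
\end{array}$$
Then
\begin{align*}
\langle M_{31}-M_{22}\rangle&=122112+14232=6\cdot22724,\\
\langle M_{22}\rangle&=34340+156552+1616+12008=9\cdot22724,\\
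\langle M_{211}\rangle&=1141000+2092104+19392+156104=150\cdot22724,\\
\langle M_{1111}\rangle&=27685000+25902240+213312+1873248=2450\cdot22724.
\end{align*}
These are the equations of (\ref{SYS}) with $\ell\ge2$. Since $\langle M_4\rangle<46757<46784<105c$, the orbit $(1,0)$ again completes the solution. \qed

\emph{Proof of Theorem \ref{CORNER}.} The case $n=3$ was treated in Section 4. Proposition \ref{NO} gives
$$\tau_\cA(4)\le13,\qquad\tau_\cA(5)\le11,\qquad\tau_\cA(28)\le9,\qquad\tau_\cA(53)\le7,$$
and Proposition \ref{YES} gives
$$\tau_\cA(4)\ge13,\qquad\tau_\cA(27)\ge11,\qquad\tau_\cA(52)\ge9.$$
Corollary \ref{TAU} gives $\tau_\cA(n)\ge7$ for all $n\ge4$. Since $\tau_\cA$ is nonincreasing by Lemma \ref{RED}, these inequalities determine every entry of the table. \qed

\begin{thebibliography}{10}

\bibitem{Baj}
B.~Bajnok.
\newblock Orbits of the hyperoctahedral group as Euclidean designs.
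\newblock {\em J. Algebraic Combin.}, 25:375--397, 2007. arXiv:2406.04023.

\bibitem{HX}
S.~Heo and Y.~Xu.
\newblock Constructing fully symmetric cubature formulae for the sphere.
\newblock {\em Math. Comp.}, 70:269--279, 2001.

\bibitem{Leb}
V.~I. Lebedev.
\newblock Values of the nodes and weights of ninth to seventeenth order Gauss--Markov quadrature formulae invariant under the octahedron group with inversion.
\newblock {\em Zh. Vychisl. Mat. Mat. Fiz.}, 15:48--54, 1975.

\bibitem{LV}
Yu.~I. Lyubich and L.~N. Vaserstein.
\newblock Isometric embeddings between classical Banach spaces, cubature formulas, and spherical designs.
\newblock {\em Geom. Dedicata}, 47:327--362, 1993.

\bibitem{NS88}
A.~Neumaier and J.~J. Seidel.
\newblock Discrete measures for spherical designs, eutactic stars and lattices.
\newblock {\em Nederl. Akad. Wetensch. Indag. Math.}, 50:321--334, 1988.

\bibitem{NS12}
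H.~Nozaki and M.~Sawa.
\newblock Note on cubature formulae and designs obtained from group orbits.
\newblock {\em Canad. J. Math.}, 64:1359--1377, 2012. arXiv:1102.4891.

\bibitem{NS13}
H.~Nozaki and M.~Sawa.
\newblock Remarks on Hilbert identities, isometric embeddings, and invariant cubature.
\newblock {\em St. Petersburg Math. J.}, 25:615--646, 2014. arXiv:1204.1779.

\bibitem{SX}
M.~Sawa and Y.~Xu.
\newblock On positive cubature rules on the simplex and isometric embeddings.
\newblock {\em Math. Comp.}, 83:1251--1277, 2014. arXiv:1108.3385.

\bibitem{TTHS}
K.~Tanino, T.~Tamaru, M.~Hirao, and M.~Sawa.
\newblock More on the corner-vector construction for spherical designs.
\newblock {\em Algebraic Combinatorics}, 8/5:1387--1414, 2025. arXiv:2501.11437.

\bibitem{YHS}
H.~Yamamoto, M.~Hirao, and M.~Sawa.
\newblock A construction of the fourth order rotatable designs invariant under the hyperoctahedral group.
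\newblock {\em J. Statist. Plann. Inference}, 200:63--73, 2019.

\end{thebibliography}
\end{document}
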